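# The Nishida Relations by Restriction to the Diagonal

Claude

*Autonomous unpublished manuscript*

In [2] Bisson and Joyal announced, without proofs, the Nishida relations between Dyer-Lashof and Landweber-Novikov operations in the unoriented bordism of an $E_\infty$-space. This note gives an elementary proof. By describing one manifold as a zero set in two ways, we express the total square through a specialization of the Landweber-Novikov coaction. The relations then reduce to the equality of two composites of power series. The relations in homology and the substitution formula for characteristic numbers follow by Thom reduction.

The relations in homology are due to Nishida [6]. They can be derived from Steenrod's description of the cohomology of an extended square (see [5]). Baker [1] and Wilson [11] obtain them by short naturality arguments, within the theories of commutative $S$-algebras and of the Tate diagonal respectively. To reach the bordism statement by those methods, one also needs the $E_\infty$-structure of $MO$ and a comparison with the geometric operations. The proof below uses transversality, the splitting principle and the bordism of projective spaces. It needs no spectra, no calculation of the homology of extended squares, and no Cartan or Adem relations.

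## 1. Landweber-Novikov operations and the total square

We recall some standard notation (see [7]). Tensor products are over $\mathbf Z_2$. If $V$ is a vector bundle on a closed manifold $M$, with cobordism Euler class $e(V)$, then $e(V)\cap\mu_M$ is represented by the zero set of any transverse section. The formal group law $F$ over $N_*$ is defined by $e(L\otimes L')=F(e(L),e(L'))$ for line bundles, and it satisfies $F(x,x)=0$.

Let $\lambda$ be the canonical line bundle on $P=RP^\infty$ and put $e=e(\lambda)$. Then $N^*(P)=N_*[[e]]$. Let $b_0,b_1,\ldots$ be the basis of $N_*(P)$ dual to the powers of $e$. The series $b(t)=\sum b_nt^n$ satisfies
$$e\cap b(t)=t\,b(t).\tag{1}$$

Put $\mathcal B_*=\mathbf Z_2[h_0^{\pm},h_1,\ldots]$ and $h(x)=\sum h_ix^{i+1}$. Let $c_h$ be the multiplicative characteristic class whose value on a line bundle $L$ is the series $h(x)/x$ evaluated at $e(L)$. The *Landweber-Novikov coaction* $\phi:N_*(X)\to\mathcal B_*\otimes N_*(X)$ sends the class $a$ of $f:M\to X$ to the finite sum
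$$\phi(a)=f_*\big(c_h(-\tau_M)\cap\mu_M\big)=\sum_R a_Rh^R,$$
where $h^R=h_0^{r_0}h_1^{r_1}\cdots$. We may replace $h$ by any series $u(x)=\sum u_ix^{i+1}$ over a commutative $N_*$-algebra with $u_0$ invertible. We then write $c_u$ and $\phi_u(a)=\sum a_Ru^R$.

On the cobordism of a closed manifold $Y$, the operation $\phi$ sends the class of $j:Z\to Y$ to $j_*c_h(j^*\tau_Y-\tau_Z)$. For $P$ we pass to the limit over the $RP^n$. Normal bundles add under products and composites, and are preserved by transverse pullback. Hence $\phi$ is natural and preserves cross, cup and cap products. Also $\phi(e(L))=h(e(L))$, since the zero set of a transverse section of $L$ has normal bundle $L$.

We extend $\phi$ to power series and Laurent series in $t$ by $\phi(t)=h(t)$. The following identities are classical.

**Lemma.**

i) $\phi(F)(h(x),h(y))=h(F(x,y))$.

ii) $\phi(b(t))=b(t)$.

iii) $\sum_R\phi_u(a_R)\,v^R=\phi_{v\circ u}(a)$.

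*Proof.* For i), apply $\phi$ to $e(L\otimes L')=F(e(L),e(L'))$ on $P\times P$.

For ii), apply $\phi$ to $\langle e^n,b(t)\rangle=t^n$. This gives
$$\langle h(e)^n,\phi(b(t))\rangle=h(t)^n=\langle h(e)^n,b(t)\rangle .$$
Since $h$ is invertible under composition, the powers of $h(e)$ separate the elements of $\mathcal B_*\otimes N_*(P)$.

For iii), we may take the $u_i$ and $v_i$ to be indeterminates. The left side is $f_*(c'(-\tau_M)\cap\mu_M)$, where $c'(V)=\phi_u(c_v(V))\,c_u(V)$. The class $c'$ is multiplicative, and on line bundles it is given by the series $\frac{v(u(x))}{u(x)}\cdot\frac{u(x)}{x}$. So $c'=c_{v\circ u}$ by the splitting principle. ∎

Now let $X$ be any space with a map $\theta:S^\infty\times_{\Sigma_2}X^2\to X$, for instance an $E_\infty$-space. Let $\Delta:P\times X\to X$ be the restriction of $\theta$ to the diagonal.

**Definition** (see [3]): Let $a\in N_*(X)$ be represented by $f:M\to X$. Let $y\in N_*(P)$ be represented by $B\to P$, with induced double covering $\tilde B$. We write $y(M)\in N_*(X)$ for the class of
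$$\tilde B\times_{\Sigma_2}M^2\longrightarrow S^\infty\times_{\Sigma_2}X^2\xrightarrow{\ \theta\ }X .$$
The *total square* of $a$ is $D_t(a)=\sum_n b_n(M)\,t^n$.

Put
$$g(x)=xF(x,t).$$
Its coefficient of $x$ is $t$, so $\phi_g(a)$ is defined in the module $N_*(X)((t))$ of Laurent series.

**Proposition 1.** *For every $a\in N_*(X)$ we have* $D_t(a)=\Delta_*\big(b(t)\times\phi_g(a)\big)$.

*Proof.* Embed $M$ in $\mathbf R^k$, with normal bundle $\nu$. For $B$ as above, choose a transverse section $\sigma$ of $\lambda\otimes\nu$ on $B\times M$, and let $Z$ be its zero set. We regard $\sigma$ as a function on $\tilde B\times M$ with
$$\sigma(z,p)\in\nu_p\subset\mathbf R^k,\qquad\sigma(-z,p)=-\sigma(z,p),$$
where $z\mapsto-z$ is the covering involution. After scaling, its values are shorter than the radius of a tubular neighbourhood of $M$. On $\tilde B\times M^2$ put
$$s(z,p,q)=\big(p+\sigma(z,p)\big)-\big(q+\sigma(-z,q)\big)\in\mathbf R^k .$$
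This changes sign under $(z,p,q)\mapsto(-z,q,p)$. It is therefore a section of $\lambda\otimes\mathbf R^k$ on $W=\tilde B\times_{\Sigma_2}M^2$.

Distinct fibres of the tubular neighbourhood are disjoint, so $s=0$ forces $p=q$. On the diagonal $B\times M\subset W$ we have $s=2\sigma$. Thus *the zero set of $s$ is also $Z$*.

The section $s$ is transverse. Indeed, at a zero the derivative of $\sigma$ has image $\nu_p$. So the derivative of $s$ along the diagonal has image $\nu_p$, while modulo $\nu_p$ the full derivative is $(\dot z,\dot p,\dot q)\mapsto\dot p-\dot q$, which maps onto $\tau_p$.

We now compute the class of $Z\to X$ twice. In $W$, the manifold $Z$ represents $e^k\cap\mu_W$. So does the part of $W$ lying over the zero set of a transverse section of $\lambda\otimes\mathbf R^k$ on $B$. In $B\times M$, it represents $e(\lambda\otimes\nu)\cap\mu_{B\times M}$. Hence
$$(e^k\cap y)(M)=\Delta_*(1\times f)_*\big(e(\lambda\otimes\nu)\cap(y\times\mu_M)\big).$$

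Take $y=b_n$, multiply by $t^n$ and sum. By (1) we may replace $e$ by $t$ on both sides. If $x_i$ are the Euler classes in a splitting of $\nu$, this turns $e(\lambda\otimes\nu)=\prod F(x_i,e)\in N^*(M)[[e]]$ into $\prod F(x_i,t)=c_g(\nu)$. We obtain
$$t^kD_t(a)=\Delta_*\big(b(t)\times f_*(c_g(\nu)\cap\mu_M)\big).$$
Since $\tau_M\oplus\nu$ is trivial of rank $k$, we have $c_g(\nu)=t^kc_g(-\tau_M)$. Cancelling $t^k$ gives the result. ∎

In particular, $D_t$ is well defined and additive.

**Remark:** Proposition 1 is a homological counterpart of Quillen's formula relating Steenrod and Landweber-Novikov operations in cobordism [7, §3], and the idea of specializing $h$ to $g$ comes from there. Vishik [10, §6.4] uses such specializations to define Steenrod operations in algebraic cobordism. The section $s$ perturbs the difference map $p-q$ of classical embedding theory, and it takes the place of Quillen's clean intersection formula.

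## 2. The relations in bordism

To state the relations we must extend $D_t$ to $\mathcal B_*\otimes N_*(X)$. The argument is the usual one for quotients of formal groups (see Lubin [4]).

**Proposition 2.** *There is a unique series $D_t(h)(x)=\sum D_t(h_i)x^{i+1}$ with coefficients in $A=(\mathcal B_*\otimes N_*)[[t]]$ such that*
$$D_t(h)\big(xF(x,t)\big)=h(x)\,h(F(x,t)).\tag{2}$$
*The coefficient $D_t(h_0)$ is invertible.*

*Proof.* We have $g\equiv x^2$ modulo $t$. By successive approximation in powers of $t$, the right side of (2) can be written $u(g)+xv(g)$ with $u,v\in A[[x]]$. The involution $x\mapsto F(x,t)$ fixes both $g$ and the right side of (2), so $(F(x,t)-x)\,v(g)=0$. The first factor has constant term $t$ as a series in $x$, so it is not a zero divisor. Hence $v(g)=0$, and we take $D_t(h)=u$.

Comparing lowest terms gives $u(0)=0$ and $D_t(h_0)=h_0h(t)/t$, which is a unit. Uniqueness holds because $g$ is invertible under composition once $t$ is inverted. ∎

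**Definition:** The total square on $\mathcal B_*\otimes N_*(X)$ is given by
$$D_t\Big(\sum_R m_Rh^R\Big)=\sum_R D_t(m_R)\,D_t(h)^R\qquad(m_R\in N_*(X)).$$

**Remark:** In [2] the left side of (2) is printed with $x(x+t)$ in place of $xF(x,t)$. This must be a misprint, since that equation has no solution over $N_*$. On specializing to $h(x)=x$, a solution would make $xF(x,t)$ invariant under $x\mapsto x+t$, and its quartic part $[RP^2]\,x^2t(x+t)$ is not invariant. Equation (2) has the form used in [3] for $N_*BO_*$.

We can now prove Theorem 2 of [2].

**Theorem 1.** *Let $X$ be an $E_\infty$-space, or more generally any space with a map $S^\infty\times_{\Sigma_2}X^2\to X$. With $\phi(t)=h(t)$, the following square commutes:*
$$\begin{array}{ccc}N_*(X)&\xrightarrow{D_t}&N_*(X)[[t]]\\ \phi\downarrow&&\downarrow\phi\\ \mathcal B_*\otimes N_*(X)&\xrightarrow{D_t}&(\mathcal B_*\otimes N_*(X))[[t]].\end{array}$$

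*Proof.* We may compute in Laurent series. Apply $\phi$ to Proposition 1. Since $\phi$ is natural and multiplicative, parts ii) and iii) of the Lemma give
$$\phi(D_ta)=\Delta_*\Big(b(t)\times\sum_R\phi_h(a_R)\,\phi(g)^R\Big)=\Delta_*\big(b(t)\times\phi_{\phi(g)\circ h}(a)\big),$$
where $\phi(g)(x)=x\,\phi(F)(x,h(t))$. On the other hand, Proposition 1 for each $a_R$, followed by iii), gives
$$D_t(\phi a)=\Delta_*\Big(b(t)\times\sum_R\phi_g(a_R)\,D_t(h)^R\Big)=\Delta_*\big(b(t)\times\phi_{D_t(h)\circ g}(a)\big).$$
The two composite series are equal, by i) and (2):
$$\phi(g)(h(x))=h(x)\,\phi(F)(h(x),h(t))=h(x)\,h(F(x,t))=D_t(h)(g(x)).\qquad∎$$

## 3. Homology and characteristic numbers

Let $H_*$ denote mod 2 homology. Recall that the Thom reduction $\epsilon:N_*(X)\to H_*(X)$ is surjective [9] and takes $F$ to $x+y$. It also takes $D_t$ to the total Dyer-Lashof operation $Q_t=\sum q_nt^n$. Indeed, $q_n(f_*\mu_M)$ is carried by the fundamental class of $S^n\times_{\Sigma_2}M^2$, and $b_n\equiv[RP^n\subset P]$ modulo $N_{>0}\cdot N_*(P)$.

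The normal characteristic numbers are collected in the Boardman map
$$\beta=(1\otimes\epsilon)\phi:N_*(X)\to\mathcal B_*\otimes H_*(X).$$
Reducing (2) extends $Q_t$ to $\mathcal B_*\otimes H_*(X)$, with $Q_t(h)(x(x+t))=h(x)h(x+t)$. Reducing Theorem 1 gives
$$\beta(D_ta)=Q_t(\beta a),\qquad\text{where }\beta(t)=h(t).\tag{3}$$

Put $\mathcal A_*=\mathbf Z_2[\xi_0^{\pm},\xi_1,\ldots]$ and $\xi(x)=\sum\xi_ix^{2^i}$. Let $\rho:\mathcal B_*\to\mathcal A_*$ send $h$ to $\xi$. The series $x(x+t)$ and $\xi(x)\xi(x+t)$ are additive in $x$, and the first is invertible under composition once $t$ is inverted. So $\rho(Q_t(h))$ is additive too. Thus $Q_t$ descends along $\rho$ to the operation on $\mathcal A_*\otimes H_*(X)$ determined by
$$Q_t(\xi)(x(x+t))=\xi(x)\xi(x+t).$$

Let $\alpha:H_*(X)\to\mathcal A_*\otimes H_*(X)$ be the Milnor coaction, normalized as in [2]. With its companion in cohomology it preserves products, sends $e(L)$ to $\xi(e(L))$, and multiplies a spherical class of degree $k$ by $\xi_0^{-k}$. Thom's argument [8] gives
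$$\alpha\epsilon=\rho\beta.\tag{4}$$
To see this, write $w_\xi$ for the reduction of $c_\xi$ and embed $M$ in $\mathbf R^k$. By the splitting principle, $\alpha$ multiplies the Thom class of $\nu$ by $w_\xi(\nu)$. The class $\mu_M$ is the cap product of this Thom class with the spherical class given by the collapse map from $S^k$. Hence
$$\alpha(\mu_M)=\xi_0^{-k}w_\xi(\nu)\cap\mu_M=w_\xi(-\tau_M)\cap\mu_M,$$
and (4) follows by naturality.

**Theorem 2.** *For $X$ as in Theorem 1, the Nishida relations $\alpha Q_t=Q_t\alpha$ hold on $H_*(X)$, where $\alpha(t)=\xi(t)$.*

*Proof.* By (3) and (4),
$$\alpha Q_t\epsilon=\alpha\epsilon D_t=\rho\beta D_t=\rho Q_t\beta=Q_t\rho\beta=Q_t\alpha\epsilon,$$
and $\epsilon$ is surjective. ∎

We close with the application to covering manifolds, Theorem 4 of [2]. Let $N_*\Sigma$ and $H_*\Sigma$ be the bordism and homology of $\coprod B\Sigma_n$, and let $\iota$ be the class of the point $B\Sigma_1$.

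For this application only, we use the structure theorems stated in [3, §2]. The first is that $N_*\Sigma$ is the free $D$-ring on $\iota$. In particular it is generated by $N_*$ and $\iota$ under sums, products and the coefficients $d_n$ of $D_t$. Substitution $p\mapsto p\circ q$ is the $N_*$-algebra endomorphism which commutes with $D_t$ and sends $\iota$ to $q$. The second is that $H_*\Sigma$ is the free $Q$-ring on $\iota$. Substitution $r\mapsto r\circ r'$ in $\mathcal B_*\otimes H_*\Sigma$ is then defined as the $\mathcal B_*$-algebra endomorphism which commutes with $Q_t$ and sends $\iota$ to $r'$.

**Corollary.** *The ring homomorphism $\beta:N_*\Sigma\to\mathcal B_*\otimes H_*\Sigma$ satisfies $\beta(p\circ q)=\beta(p)\circ\beta(q)$.*

*Proof.* Fix $q$. As a function of $p$, each side is a ring homomorphism $\gamma$, and by (3) each satisfies
$$\sum_n\gamma(d_np)\,h(t)^n=Q_t(\gamma(p)).$$
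Since $h$ is invertible under composition, $\gamma(p)$ determines every $\gamma(d_np)$. The two homomorphisms agree on $N_*$ and on $\iota$, so they agree everywhere. ∎
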